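\documentclass[paper]{JHEP}
\usepackage{amsmath}

\title{\boldmath On the Lepton Invariant Mass Spectrum in
$B\to X_u\,l\,\nu$ Decays at Three Loops and Beyond\unboldmath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Neubert has shown that the $B\to X_u\,l\,\nu$ rate at large
lepton invariant mass is governed by a scale $\mu_c$ of order 1\,GeV,
and has resummed the leading term of the resulting ``hybrid expansion''
at NLO. We show that, to all orders in $\alpha_s$, the low-scale factor
in this term equals the vacuum correlator of two static--light currents
divided by a circular Wilson loop, up to terms proportional to the
$\beta$-function. From this relation we derive in closed form the
color-suppressed three-loop corrections at leading power, which so far
were contained only in numerical results. We also extend the
resummation to N$^3$LO. For $q^2>m_b^2/2$ it raises the three-loop QCD
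factor from 1.39 to between 1.48 and 1.66, which lowers $|V_{ub}|$ by
3--9\% at fixed relative power corrections.}

\begin{document}

\section{Introduction}

The element $|V_{ub}|$ fixes one side of the unitarity triangle, and its
inclusive and exclusive determinations have disagreed for many years.
Most cuts that remove the charm background from inclusive semileptonic
$B$ decays make the rate depend on a shape function. Bauer, Ligeti and
Luke \cite{BLL} noticed that a cut $q^2>q_0^2\ge(M_B-M_D)^2$ on the
lepton invariant mass avoids this. Neubert \cite{Neu} then showed that
the corrections to the cut rate are controlled by
\begin{equation}
   \mu_c=\frac{m_b^2-q_0^2}{2m_b}\equiv\epsilon\,m_b \,,
\end{equation}
and organized them in a hybrid expansion in $\epsilon$ and
$\Lambda/\mu_c$. His central result is a renormalization-group (RG)
improved expression for the leading term at next-to-leading order (NLO).

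Neubert and Becher \cite{NB} extended the NLO resummation to the terms
of order $\epsilon$, and we know of no resummation of higher accuracy.
At fixed order, Czarnecki and Melnikov \cite{CM} computed the
$O(\alpha_s^2)$ spectrum. At $O(\alpha_s^3)$ the leading-color part is
known analytically \cite{LC}, and the full result has recently been
obtained numerically by Chen, Chen, Guan and Ma \cite{CCGM}. These
authors find that the series converges slowly at large $q^2$.

The aim of this paper is to determine the structure of the leading term
to all orders. We relate it to the two-point function of heavy--light
currents in the heavy-quark effective theory (HQET), which Grozin has
calculated through $O(\alpha_s^3)$ \cite{Gro}. The ratio of the two
quantities is simple enough to be studied analytically. We obtain all of
its three-loop terms that the leading-color calculation leaves open, as
well as its terms of order $\beta_0^n\alpha_s^{n+1}$ for every $n$. We
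then carry the RG improvement of \cite{Neu} two orders further.

The argument borrows from several sources. Identities that hold up to a
multiple of the $\beta$-function are familiar from the generalized
Crewther relation \cite{Crew} and from the cusp anomalous dimension
\cite{GHKM}. That a straight and a circular Wilson line differ by a
constant in a conformal theory was understood in \cite{circle}. The role
of this constant in the product of two endpoint operators is known in
defect conformal field theory \cite{defect}. Related factors of
$e^{\pi\alpha}$ occur in the Fermi function of $\beta$ decay
\cite{Fermi}. To our knowledge, the relation (\ref{main}) for
heavy-quark decays and the three-loop result (\ref{full}) are new.

\section{Structure of the hadronic tensor near the endpoint}

Let $m_b$ be the pole mass, $p=m_bv-q$, and
$\omega=(m_b^2-q^2)/2m_b$, so that $v\cdot p=\omega+p^2/2m_b$. The
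spectrum is the integral of
$(q^\mu q^\nu-q^2g^{\mu\nu})W_{\mu\nu}$ with the measure ${\rm d}^3q/2q^0$,
where $W_{\mu\nu}$ is the hadronic tensor. Above the cut, all components
of $p$ are at most of order $\mu_c$.

Three simplifications occur at leading order in $\epsilon$. The lepton
tensor becomes $m_b^2\delta^{ij}$. The weak current becomes
$C(\mu)\,\bar u\gamma^i(1-\gamma_5)h_v$, where $C$ is the matching
coefficient called $C_1$ in \cite{Neu}. Finally, the integral runs over
all $\vec p$ at fixed $v\cdot p=\omega$, which places the two currents at
the same point in space. Hence
\begin{equation}\label{fact}
   \frac{1}{\Gamma_0}\frac{{\rm d}\Gamma}{{\rm d}\omega}
   =\frac{48\,\omega^2}{m_b^3}\,C^2(\mu)\,s(\omega,\mu)\,,\qquad
   \Gamma_0=\frac{G_F^2|V_{ub}|^2m_b^5}{192\pi^3}\,,
\end{equation}
where $\omega^2s$ is the spectral density of a correlator that depends
on time only. In perturbation theory $s=1+O(\alpha_s)$, and the
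normalized Euclidean correlator is
\begin{equation}\label{Sdef}
   S(\tau,\mu)=\frac{\tau^3}{2}\int_0^\infty{\rm d}\omega\,
   \omega^2e^{-\omega\tau}s(\omega,\mu)\,.
\end{equation}
It describes a Wilson line from $-\infty$ to 0, a light quark from 0 to
$\tau$, and a Wilson line from $\tau$ to $\infty$. Equivalently, $S$ is
the coefficient of the unit operator when this gap in the Wilson line is
expanded in local operators on the line.

At each order $S$ is a polynomial in $L=\ln(\mu\tau e^{\gamma_E}/2)$.
Inverting (\ref{Sdef}), one finds that the moments
\begin{equation}\label{mom}
   M_n=\frac{3+n}{\mu_c^{3+n}}\int_0^{\mu_c}{\rm d}\omega\,
   \omega^{2+n}s(\omega,\mu)
\end{equation}
follow from $S$ by the replacement
\begin{equation}\label{rule}
   e^{\lambda L}\to
   \left(\frac{\mu e^{\gamma_E}}{2\mu_c}\right)^{\lambda}
   \frac{2(3+n)}{(3+n-\lambda)\,\Gamma(3-\lambda)}\,.
\end{equation}
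The cut rate is $16\epsilon^3\,\Gamma_0\,C^2M_0$.

We compare $S$ with the perturbative vacuum correlator $\Pi(\tau,\mu)$
of two HQET currents, also normalized to 1 at tree level. In $\Pi$ the
Wilson line runs from $\tau$ back to 0. Both functions contain the same
two currents, so their ratio
\begin{equation}
   R(\tau)=S(\tau,\mu)/\Pi(\tau,\mu)
\end{equation}
does not depend on $\mu$. We write $a=\alpha_s/4\pi$ and
${\rm d}a/{\rm d}\ln\mu=-2a^2b(a)$, with $b(a)=\beta_0+\beta_1a+\dots$ and
$\beta_0=\frac{11}{3}C_A-\frac43T_Fn_f$. Let $W(r)$ be the normalized
expectation value of a circular Wilson loop of radius $r$. We will show
that for massless light quarks, to all orders in perturbation theory,
\begin{equation}\label{main}
   \ln R(\tau)=-\ln W(\tau)+b(a)\sum_{n\ge2}K_n\,a^n\,,
\end{equation}
where the $K_n$ are polynomials in $L$, $n_f$ and the color factors.

Consider a light quark propagating from $x_2$ to $x_1$, with
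$|x_1-x_2|=\tau$, and close its color flux by a Wilson line along a
circular arc. For any point $y$ define $z_1=x_1-y$, $z_2=y-x_2$, and
\begin{equation}\label{coord}
   t=\ln\frac{|z_2|}{|z_1|}\,,\qquad
   \cos\chi=-\frac{z_1\cdot z_2}{|z_1||z_2|}\,,\qquad
   D=\cosh t-\cos\chi=\frac{\tau^2}{2|z_1||z_2|}\,.
\end{equation}
In these coordinates the flat metric is
$\ell^2({\rm d}t^2+{\rm d}\Omega_3^2)$ with $\ell=\tau/2D$, and $\chi$ is a
polar angle on $S^3$. The endpoints are at $t=\pm\infty$, and the point
at infinity is at $t=\chi=0$. Each arc is a static line on the cylinder
$R\times S^3$. An arc at $\chi=\chi_0$ has radius $r=\tau/(2\sin\chi_0)$.

Let $A(\tau,\chi_0)$ be this correlator, traced with
$\gamma\cdot(x_1-x_2)$ and normalized to 1 at tree level. For
$\chi_0=\pi$ the arc is the straight segment, and $A=\Pi$. For
$\chi_0\to0$ it is a large circle with a small gap, which can be
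expanded in local operators on the closed loop. Up to curvature
corrections, the coefficients are those of the straight line. Therefore
\begin{equation}\label{ope}
   A(\tau,\chi_0\to0)=S(\tau)\,W(r)+O(\tau/r)\,,
\end{equation}
where the remainder may contain logarithms.

On the cylinder all arcs are related by rotations of $S^3$, which leave
the spin trace invariant. If we hold the line fixed, $\chi_0$ enters
only through the Weyl factor $\ell$. A change of $\ell$ inserts the trace
of the energy--momentum tensor. There is no contribution from the
endpoints, where $\ell\to\tau e^{-|t|}$ for every $\chi_0$. There is none
localized on the line either, because QCD has no gauge-invariant line
operator of dimension one, and the perimeter divergence vanishes in
dimensional regularization. What remains is the trace anomaly
\cite{trace},
\begin{equation}\label{ward}
   \frac{\partial\ln A}{\partial\chi_0}=\frac{a\,b(a)}{2}
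   \int{\rm d}t\,{\rm d}\Omega_3\,\frac{\partial\ln\ell}{\partial\chi_0}\,
   \langle G^a_{\mu\nu}G^a_{\mu\nu}\rangle_A\,.
\end{equation}
The connected, renormalized insertion on the right starts at $O(a)$ and
is polynomial in $n_f$ and the color factors.

Integrating (\ref{ward}) and using (\ref{ope}), we see that
$\ln R(\tau)+\ln W(r)$ is $b(a)$ times a series of the stated form. So is
$\ln W(r)-\ln W(\tau)$, since RG invariance gives
$\partial\ln W/\partial\ln r=2a^2b(a)\,\partial\ln W/\partial a$. This
establishes (\ref{main}).

In an abelian theory without fermion loops, $b=0$ and $W=e^{\pi\alpha}$,
so that $S=e^{-\pi\alpha}\,\Pi$ to all orders. In QCD, non-abelian
exponentiation \cite{expo} excludes the color factors $C_F^2$, $C_F^3$
and $C_F^2C_A$ from $\ln W$. This is what makes (\ref{main}) predictive.

\section{Perturbative corrections through three loops}

At $L=0$ we write
\begin{equation}\label{kdef}
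   \ln R=-4\pi^2C_F\,a\left(1+k_1a+k_2a^2+\dots\right).
\end{equation}
We begin with the exchange of a single gluon. The heavy-quark source in
$S$ is the source in $\Pi$ plus an infinite straight line. Exchanges
between this line and any heavy-quark line are scaleless and vanish. Thus
$\ln R$ is the first Born correction to the light-quark propagator in the
static potential $V$ of the infinite line:
\begin{equation}\label{born}
   \ln R=-\frac{\tau^3}{2\pi^2}\int{\rm d}^4y\,V(|\vec y|)\,
   \frac{y_4(\tau-y_4)+\vec y^{\,2}}{y^4\,(y-\tau v)^4}
   =-8\tau^3\int_0^\infty\frac{{\rm d}y\;y\,V(y)}{(\tau^2+4y^2)^2}\,.
\end{equation}
Chains of fermion bubbles are generated by multiplying the gluon
propagator by $(\mu^2e^{5/3}/k^2)^u$. The potential is then
$V=C_F\alpha_s(\mu^2y^2e^{5/3})^u/[y\,\Gamma(1+2u)\cos\pi u]$, and
(\ref{born}) becomes $aB(u)$ with
\begin{equation}\label{borel}
   B(u)=-4\pi^2C_F\,e^{u(2L+5/3-2\gamma_E)}\,
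   \frac{1-2u}{\Gamma(1+2u)\cos^2\pi u}\,.
\end{equation}
The coefficient of $\beta_0^na^{n+1}$ in $\ln R$ is $B^{(n)}(0)$. This
gives $-\beta_0/3$ in $k_1$ and $(\frac{4\pi^2}{3}-\frac{35}{9})\beta_0^2$
in $k_2$.

At two loops, (\ref{main}) can be tested against the literature. Let
$s_\Pi$ be related to $\Pi$ as $s$ is to $S$, and set $\mu=m_b=2\omega$.
The coefficients of $C_Fa$ in $\ln(C^2s)$ \cite{CM}, $\ln C^2$
\cite{match} and $\ln s_\Pi$ \cite{Gro} are $9-\frac{8\pi^2}{3}$, $-8$ and
$17+\frac{4\pi^2}{3}$. The first minus the other two is $-4\pi^2$, as
required. With $l=\frac{28}{3}\pi^2\ln2$, the coefficients of $C_Fa^2$ are
\begin{align}
   \ln(C^2s):\quad
   &C_F\left(\tfrac{140}{3}-\tfrac{68\pi^2}{9}-\tfrac{32\pi^4}{45}
     -52\zeta_3+2l\right)
    +T_Fn_f\left(-78+\tfrac{328\pi^2}{27}+32\zeta_3\right)\nonumber\\
   &+C_A\left(\tfrac{1103}{6}-\tfrac{881\pi^2}{27}+\tfrac{52\pi^4}{45}
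     -86\zeta_3-l\right),\nonumber\\
   \ln C^2:\quad
   &C_F\left(\tfrac{1069}{24}-\tfrac{173\pi^2}{9}-44\zeta_3+2l\right)
    +T_Fn_f\left(\tfrac{445}{18}+\tfrac{4\pi^2}{3}\right)\nonumber\\
   &+C_A\left(-\tfrac{6821}{72}+7\pi^2+18\zeta_3-l\right),\nonumber\\
   \ln s_\Pi:\quad
   &C_F\left(\tfrac{17}{8}+\tfrac{35\pi^2}{3}-\tfrac{32\pi^4}{45}
     -8\zeta_3\right)
    +T_Fn_f\left(-\tfrac{1849}{18}-\tfrac{92\pi^2}{27}+32\zeta_3\right)
    \nonumber\\
   &+C_A\left(\tfrac{20057}{72}+\tfrac{238\pi^2}{27}-\tfrac{8\pi^4}{45}
     -104\zeta_3\right).
\end{align}
We have omitted $b$-quark loops, which cancel between the first two
expressions. In the difference the $C_F$ term vanishes identically,
leaving $C_A(\frac{4\pi^4}{3}-\frac{436\pi^2}{9})
+\frac{128\pi^2}{9}T_Fn_f$. Since $L\to\frac32$ in the spectral density,
this must equal $-4\pi^2(k_1+3\beta_0)$, and hence
\begin{equation}\label{k1}
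   k_1=\frac{7-\pi^2}{3}\,C_A-\frac{\beta_0}{3}\,.
\end{equation}

The $\beta_0$ term agrees with (\ref{borel}). The $C_A$ term agrees with
the ordinary circular loop in planar ${\cal N}=4$ Yang--Mills theory,
$W=1+\frac{\lambda}{8}+(\frac{1}{192}+\frac{1}{128\pi^2})\lambda^2$ with
$\lambda=g^2N_c$ \cite{BGT}. To see this, write that result as
$\ln W=\pi^2\Gamma_{\rm cusp}(1+C_Aa)$. At this order matter fields enter
both sides only through the gluon self-energy, so the same equation holds
in QCD at $\beta_0=0$. There
$\Gamma_{\rm cusp}=4C_Fa\,[1+\frac13(4-\pi^2)C_Aa]$, which reproduces
(\ref{k1}).

We now turn to the terms in $k_2$ that contain $C_F$. By (\ref{main}) and
non-abelian exponentiation there is no $C_F^2$ term, and the linear terms
have two sources. The first consists of the $C_F^2T_Fn_f$ parts of
$-\ln W$ and of $\beta_1K_2$. Together these are the two-loop vacuum
polarization inserted in one-gluon exchange. It multiplies the propagator
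by $1+a^2C_FT_Fn_f\,[16\zeta_3-\frac{55}{3}-4\ln(\mu^2/k^2)]$ \cite{pot}.
According to (\ref{borel}) the logarithm is replaced by $2L-2$, so the
contribution to $k_2$ is $(16\zeta_3-\frac{31}{3})\,C_FT_Fn_f$.

The second source is the $C_F^2$ part of $\beta_0K_3$. Because it is
proportional to $\beta_0$, it is fixed by its $n_f$ dependence. We may
therefore compute it in the abelian theory with coupling $\alpha$, from
the two-photon diagrams with one fermion bubble.

Let $\theta$ be the angle on $S^3$ measured from the Wilson line. By
(\ref{ward}), the bubble makes $S$ and $\Pi$ differ by a local relative
change of the coupling equal to
$2\beta_0a\ln[(\cosh t+\cos\theta)/(\cosh t-\cos\theta)]$. The ground state
on the cylinder is stationary, so only the integral over $t$ matters:
\begin{equation}\label{eta}
   \eta=\eta_0\Big(w-\frac{\pi}{2}\Big)\,,\qquad
   w=\pi-\theta\,,\qquad\eta_0=4\pi\beta_0a\,.
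\end{equation}
The term we need in $\ln R$ is $-\delta E$, where $\delta E$ is the
$O(\alpha^2\eta)$ shift of the ground-state energy caused by the static
coupling $\alpha(1+\eta)$. The abelian $\ln W$ has no two-photon term.

We add and subtract a uniform charge on $S^3$. The light quark with its
neutralizing background is an $SO(4)$-invariant system. The heavy quark
with its background is a classical source, whose potential is
\begin{equation}\label{Vphi}
   V=\frac{\alpha}{\pi}\Big(w\cot w+\frac12\Big)=-\nabla^2\phi\,,\qquad
   \phi=-\frac{\alpha}{4\pi}\Big(w^2-\frac{\pi^2}{3}+\frac12\Big)\,.
\end{equation}
We denote averages over $S^3$ by
$\langle f\rangle=\frac2\pi\int_0^\pi{\rm d}w\,f\sin^2w$. The averages of
$V$, $\phi$ and $\eta$ vanish.

Diagrams that do not involve the source are proportional to
$\langle\eta\rangle$ and drop out. So do those with a single photon from
the source in which that photon carries $\eta$, because the unperturbed
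spin-averaged density $\varrho_0$ is uniform to all orders in $\alpha$.
Two contributions remain. In $\delta E_1$ both photons come from the
source. In $\delta E_2$ one photon does, and $\eta$ modifies the
self-energy photon.

For $\delta E_1$ we need the response of the density to $V$. The radial
Dirac equations for angular momentum $\frac12$ are
\begin{equation}
   f'-\frac{f}{\sin\theta}=-(E-V)\,g\,,\qquad
   g'+\frac{g}{\sin\theta}=(E-V)\,f\,.
\end{equation}
With $f+ig=Ne^{i\psi}$ they become $\psi'=E-V-\sin2\psi/\sin\theta$ and
$(\ln N)'=\cos2\psi/\sin\theta$. The free solution is $E=\frac32$,
$\psi=\theta/2$, $N=\sin\theta$. To first order,
$(\sin^2\theta\,\delta\psi)'=-V\sin^2\theta$ and
$(\delta\ln N)'=-2\delta\psi$. It follows that
$\delta\varrho/\varrho_0=2\,\delta\ln N=-4\phi$.

As a check, the second-order energy is
$-2\langle V\phi\rangle=(4-\frac{8\pi^2}{3})a^2$. Adding the two-loop
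dimension $-\frac32a^2$ of the light-quark field gives
$(\frac52-\frac{8\pi^2}{3})a^2$, the known $C_F^2$ term in the anomalous
dimension of the HQET current \cite{anom}.

By Gauss' law, $\eta$ changes the potential according to
$\delta V'=\eta V'$, and $\delta E_1=-4\langle\phi\,\delta V\rangle$. We
define
\begin{equation}
   P(w)=\int_0^w{\rm d}w'\Big(w'^2-\frac{\pi^2}{3}+\frac12\Big)\sin^2w'
   =\frac{w^3-\pi^2w}{6}+\frac w2\sin^2w+\frac{\pi^2-3w^2}{12}\sin2w\,,
\end{equation}
which vanishes cubically at both ends. Two integrations by parts give
\begin{equation}\label{E1}
   \delta E_1=\frac{2\alpha^2\eta_0}{\pi^3}\int_0^\pi{\rm d}w\,w\cot w
   \left[\Big(w-\frac\pi2\Big)P'+P\right]
   =\frac{\alpha^2\eta_0}{\pi}
   \Big(\zeta_3+\frac38-\frac{5\pi^2}{24}\Big)\,.
\end{equation}
The two terms of the integral are $\frac{\pi^2}{2}-\frac{\pi^4}{12}$ and
$\frac{\pi^2}{2}\zeta_3-\frac{\pi^4}{48}-\frac{5\pi^2}{16}$. The only
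non-elementary piece is
$\int_0^\pi{\rm d}w\,(w^4-\pi^2w^2)\cot w=3\pi^2\zeta_3$, which follows
from $\cot w=2\sum_{k\ge1}\sin2kw$.

For $\delta E_2$ we need the response of the density to an insertion of
$\eta F^2/4e^2$, where the charge is absorbed into $F_{\mu\nu}$. We use
conformal invariance to send the insertion point $X$ to infinity. The
quark then moves in a constant field with
$\langle F_{\mu\nu}F_{\rho\sigma}\rangle=\frac{F^2}{12}
(\delta_{\mu\rho}\delta_{\nu\sigma}-\delta_{\mu\sigma}\delta_{\nu\rho})$.
From $\langle F^2(0)F^2(X)\rangle=48e^4/\pi^4X^8$ and
${\rm d}^4X=(X^2/\tau)^4\,{\rm d}t\,{\rm d}\Omega_3$ we obtain
\begin{equation}\label{cond}
   F^2\tau^4=\frac{48\alpha}{\pi^3}\,\eta\,{\rm d}t\,{\rm d}\Omega_3\,.
\end{equation}
Apart from the straight-line phase, the massless propagator in such a
field is \cite{NSVZ}
\begin{equation}
   \frac{1}{2\pi^2}\left[\frac{\gamma\cdot z}{z^4}
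   +\frac i8\,F_{\mu\nu}\gamma_{\mu\nu\lambda}\frac{z_\lambda}{z^2}\right],
\end{equation}
where $\gamma_{\mu\nu\lambda}$ is the antisymmetrized product. It has no
scalar $F^2$ term.

We insert the quark current at $y$ between two such propagators and take
the normalized trace with $\gamma\cdot(x_1-x_2)$. By axial symmetry, the
neutralizing background has the same phase as the straight segment. The
phases thus combine into the flux
$\Phi=\frac12F_{\mu\nu}z_2^\mu z_1^\nu$, with
$\langle\Phi^2\rangle=F^2z_1^2z_2^2\sin^2\chi/48$. The interference of
$\Phi$ with a spin term vanishes by antisymmetry. For the product of the
two spin terms we use
$\gamma_{\alpha\beta\lambda}\gamma_\mu\gamma_{\alpha\beta\kappa}
=-4\delta_{\lambda\kappa}\gamma_\mu-2\gamma_\kappa\gamma_\mu\gamma_\lambda$.
With $\xi^\mu=z_1^2z_2^\mu+z_2^2z_1^\mu$, the current is
\begin{equation}
   J^\mu=\frac{\tau^2}{2\pi^2}\left[\frac{\xi^\mu}{z_1^4z_2^4}
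   +\frac{F^2}{192}\,
   \frac{2\,z_1\!\cdot\!z_2\,(z_1+z_2)^\mu+(1-2\sin^2\chi)\,\xi^\mu}
        {z_1^2z_2^2}\right].
\end{equation}
It is conserved: the two terms in the last fraction have divergences
$\mp2\cos2\chi\,(z_1^2-z_2^2)/z_1^2z_2^2$.

The vector $\xi$ points along $t$. Projecting on it and using
(\ref{coord}), we find
\begin{equation}\label{drho}
   \frac{\delta\varrho}{\varrho_0}=\frac{F^2\tau^4}{768}
   \left[\frac{4\cos^2\chi-1}{D^2}-\frac{2\cos\chi\sin^2\chi}{D^3}\right],
\end{equation}
where $\chi$ is now the angle between $y$ and the insertion. The integrals
over $t$ follow by differentiating $\int{\rm d}t/D=2(\pi-\chi)/\sin\chi$
with respect to $\cos\chi$. Together with (\ref{cond}) they give the
static response kernel
\begin{equation}\label{kernel}
   -\frac{\alpha}{8\pi^3}\Big[1+2(\pi-\chi)\cot\chi\Big]
   +\frac{\alpha}{2\pi}\,\delta^3(\chi)\,.
\end{equation}
Power counting allows only the contact term shown. We have fixed its
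coefficient by requiring that a constant $\eta$ leave the total charge
unchanged. Local current conservation provides an independent check. The
short-distance limit of (\ref{drho}) is
$-\frac{\alpha}{2\pi}k_t^2/k^2$ in momentum space, and its transverse
completion requires the same constant $\alpha/2\pi$.

Since $(\pi-\chi)\cot\chi/4\pi^2$ is the Green function of $-\nabla^2$ on
$S^3$, (\ref{kernel}) implies
\begin{equation}\label{E2}
   \delta E_2=\frac{\alpha}{2\pi}\langle V\eta\rangle
   -\frac\alpha\pi\langle\phi\,\eta\rangle
   =\frac{\alpha^2\eta_0}{\pi}\Big(-\frac18+\frac{\pi^2-6}{48}\Big)\,.
\end{equation}
Adding (\ref{E1}) and (\ref{E2}), we find
$-\delta E=-4\pi^2\beta_0a^3(16\zeta_3+2-3\pi^2)$. Altogether,
\begin{align}\label{k2}
   k_2={}&\Big(\frac{4\pi^2}{3}-\frac{35}{9}\Big)\beta_0^2
   +\big(16\zeta_3+2-3\pi^2\big)\,C_F\beta_0
   +\Big(16\zeta_3-\frac{31}{3}\Big)C_FT_Fn_f\nonumber\\
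   &+C_A\,(\kappa_1\beta_0+\kappa_2C_A)\,,
\end{align}
where $\kappa_1$ and $\kappa_2$ are pure numbers.

The second line is entirely of leading color. Let $k_2^{\rm LC}$ denote
the limit of $k_2$ for $N_c\to\infty$ at fixed $n_f/N_c$, which is
determined through (\ref{fact}) by the analytic spectrum of \cite{LC}.
Since $C_F=N_c/2-1/2N_c$, we obtain the exact relation
\begin{equation}\label{full}
   k_2=k_2^{\rm LC}-\frac{1}{2N_c}\left[
   \big(16\zeta_3+2-3\pi^2\big)\beta_0
   +\Big(16\zeta_3-\frac{31}{3}\Big)T_Fn_f\right].
\end{equation}
For $N_c=3$ and $n_f=4$ this is $k_2=k_2^{\rm LC}+8.67$. The functions $C$
\cite{match} and $\Pi$ \cite{Gro} are known at $O(\alpha_s^3)$ for all
color structures. Equation (\ref{full}) therefore supplies the analytic
information that was missing at leading order in the hybrid expansion. We
have not extracted $\kappa_1$ and $\kappa_2$ from \cite{LC}, and our
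numerical analysis will not need them.

\section{RG improvement}

From now on $x=\alpha_s/\pi$ and $n_f=4$, with a massless charm quark. The
matching coefficient \cite{match}, its anomalous dimension \cite{anom} and
the correlator \cite{Gro} are
\begin{align}\label{input}
   C(m_b)&=1-\tfrac43x-8.34x^2-89.9x^3\,,\nonumber\\
   \gamma=\frac{{\rm d}\ln C}{{\rm d}\ln\mu}
   &=-x-2.4877x^2-6.2927x^3-13.88x^4\,,\nonumber\\
   \Pi|_{L=0}&=1+7.05316x+10.1485x^2+125.943x^3\,.
\end{align}
Our results give $\ln R=-13.159x+18.579x^2-0.8225\,k_2x^3$ at $L=0$. The
logarithms in $S=\Pi R$ follow from ${\rm d}\ln S/{\rm d}\ln\mu=-2\gamma$:
\begin{align}
   S={}&1+(2L-6.106)\,x+(6.167L^2-32.68L+22.50)\,x^2\nonumber\\
   &+(21.24L^3-157.46L^2+175.50L+109.84-0.8225\,k_2)\,x^3\,.
\end{align}
For $n=0$ and $\mu=2\mu_c$, the rule (\ref{rule}) replaces $L$, $L^2$ and
$L^3$ by 1.8333, 3.0773 and 4.5210. This gives
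$M_0=1-2.440x-18.44x^2+(43.1-0.8225\,k_2)x^3$.

With the four-loop $\beta$-function, the evolution of $C^2$ from $m_b$ to
$\mu$ is
\begin{equation}
   U=\left(\frac{x_\mu}{x_b}\right)^{12/25}e^{j(x_\mu)-j(x_b)}\,,\qquad
   j(x)=0.455x+0.429x^2-1.09x^3\,,
\end{equation}
where $x_b=x(m_b)$ and $x_\mu=x(\mu)$. Writing $x_c=x(2\mu_c)$, we find at
leading order in $\epsilon$
\begin{align}\label{N3LO}
   \frac{\Gamma(q^2>q_0^2)}{\Gamma_0}={}&16\epsilon^3
   \left(\frac{x_c}{x_b}\right)^{12/25}
   \big[1-3.12x_b-14.0x_b^2-149x_b^3\big]\nonumber\\
   &\times\big[1-1.98x_c-19.0x_c^2+(32.5-0.8225\,k_2)\,x_c^3\big]\,.
\end{align}
This expression sums the terms $\alpha_s^{n+k}\ln^n\epsilon$ for all $n$
and $k\le3$. The result of \cite{Neu} covers $k\le1$. To recover it, divide
by the correction $1-2.41x_b$ to the total rate, which turns $-3.12$ into
his coefficient $-0.71$. Our $-1.98$ is his $-3.37+2\ln2$.

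\section{Large orders and third-order power corrections}

In the large-$\beta_0$ limit, the Borel transform of $\Pi$ has no
singularity between the mass renormalon at $u=\frac12$ and $u=3$
\cite{Gro}. All singularities of the moments (\ref{mom}) in this interval
thus come from $R$. Applying (\ref{rule}) to (\ref{borel}), we obtain
\begin{equation}\label{Bn}
   B_n(u)=-4\pi^2C_F\left(\frac{\mu^2e^{5/3}}{4\mu_c^2}\right)^{u}
   \frac{(3+n)\tan\pi u}{\pi u\,(1-u)(3+n-2u)}\,.
\end{equation}
Bubble chains for the total and the triple-differential rate were summed
in \cite{bubble}. Equation (\ref{Bn}) displays their infrared structure at
the endpoint. The pole at $u=\frac12$ is removed by a short-distance mass,
and there is none at $u=1$. For the cut rate the next singularity is a
double pole,
\begin{equation}\label{double}
   B_0(u)\to C_F\,e^{5/2}\,\frac{\mu^3}{\mu_c^3}\,
   \frac{1}{(\frac32-u)^2}\,.
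\end{equation}

Its origin can be read off from (\ref{born}). The residue of $V$ at
$u=\frac32$ is proportional to $y^2$. It has the same form as the potential
$\rho_D^3\,y^2/3$ generated by the Darwin matrix element, and for such a
potential the integral diverges logarithmically at large $y$. The result is
a term $\frac16\rho_D^3\tau^3\ln\tau$ in $S$, or $-\rho_D^3/3\omega^3$ in
$s$. This is the known Darwin logarithm, whose divergence is absorbed by
the weak-annihilation operators at $\omega=0$ \cite{WA}.

For $n\ge1$ the pole at $u=\frac32$ is simple. Its residue and the Darwin
correction $-\frac{3+n}{3n}\rho_D^3/\mu_c^3$ have the same dependence on
$n$, so in this approximation it is absorbed by $\rho_D^3$ alone. For the
unweighted rate, a precise prediction also needs a short-distance
definition of the weak-annihilation matrix element. The double pole
produces positive, factorially growing terms. It is a plausible cause of
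the slow convergence seen in \cite{CCGM}, although three orders do not
suffice to establish this.

\section{Phenomenological implications and summary}

For realistic cuts the terms of higher order in $\epsilon$ must be kept.
We include them by matching to \cite{CCGM}, where the QCD factor for the
five highest $q^2$ bins is given in the kinetic scheme as
\begin{equation}\label{Kfo}
   {\cal K}=1+0.1647+0.1264+0.09519=1.386\,,
\end{equation}
with a scale uncertainty of $[-4\%,+6\%]$ and
$m_b^{\rm kin}(1\,{\rm GeV})=4.554$\,GeV. We infer that this refers to
$q_0^2=m_b^2/2$ and $\mu=m_b$. Indeed, for this choice the spectrum of
\cite{CM}, converted to the kinetic scheme, gives $1+2.37x_b+26.1x_b^2$,
and $x_b=0.0695$ then reproduces the first two corrections in (\ref{Kfo}).
We thus use ${\cal K}=1+2.370x_b+26.17x_b^2+283.6x_b^3$, with
$\epsilon=\frac14$ and $\mu_c=1.14$\,GeV. This cut lies about 1\,GeV$^2$
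below the charm threshold.

We write ${\cal K}=H(x_b)\,U\,\tilde M(x_\mu)$. The coefficient $C^2$ has a
renormalon of order $\Lambda/m_b$, which cancels against the $O(\epsilon)$
terms. To keep this cancellation within one factor, we subtract it following
\cite{HJSS}:
\begin{equation}
   \ln H=h(x_b)-2\epsilon\,h(x_c)\,,\qquad
   h(x)=-2.667x-18.46x^2-203.7x^3\,,
\end{equation}
where $h(x_b)=\ln C^2(m_b)$. The subtraction is of order $\epsilon$ and
does not affect the leading-power resummation. Expanding in $x_b$ gives
$H=1-1.333x_b-4.49x_b^2-24.7x_b^3$.

The factor $\tilde M$ is ${\cal K}/HU$ expanded in $x_\mu$. It contains
$k_2$, the change of mass scheme, and the remaining $O(\epsilon)$ terms,
whose logarithms are not resummed. We find
\begin{align}
   \mu=2\mu_c:\quad&\tilde M=1+2.317x_\mu+19.3x_\mu^2+147x_\mu^3\,,
   &x_\mu&=0.0903\,,&U&=1.146\,,\nonumber\\
   \mu=\mu_c:\quad&\tilde M=1+0.931x_\mu+8.89x_\mu^2+28x_\mu^3\,,
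   &x_\mu&=0.1326\,,&U&=1.408\,.
\end{align}
These two scales are the ends of the window used in \cite{Neu}. The results
are shown in Table~\ref{tab}.

\TABULAR[t]{|l|ccc|}
{\hline
 & NLO & NNLO & N$^3$LO\\
\hline
Fixed order \protect\cite{CCGM} & 1.16 & 1.29 & 1.39\\
RG improved, $\mu=2\mu_c$ & 1.26 & 1.39 & 1.48\\
RG improved, $\mu=\mu_c$ & 1.44 & 1.60 & 1.66\\
\hline}
{\label{tab}
The QCD factor ${\cal K}$ for $q^2>m_b^2/2$ in the kinetic scheme. $H$ and
$\tilde M$ are truncated at the order shown. The same $U$ is used in all
columns.}

The N$^3$LO range $1.48\le{\cal K}\le1.66$ begins at the upper edge of the
fixed-order band. The enhancement that Neubert found at NLO therefore
survives two further orders. At fixed relative power corrections it lowers
the extracted $|V_{ub}|$ by 3--9\%, with a residual scale dependence of
$\pm3\%$. Because of (\ref{double}), part of this shift can be traded for a
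redefinition of the dimension-six matrix elements. We have not determined
these, and so we do not quote a new total uncertainty for $|V_{ub}|$.

In summary, the low-scale factor of the hybrid expansion is the HQET
correlator divided by a circular Wilson loop, up to terms generated by the
trace anomaly. This relation holds to all orders and agrees with the known
two-loop results in every color structure. At three loops it yields the
color-suppressed corrections in the closed form (\ref{full}), a prediction
that we have not compared with the numerical spectrum of \cite{CCGM} and
that can be tested in its endpoint limit. The RG-improved rate has been
advanced from NLO to N$^3$LO.

\end{document}
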